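\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{\bf $\mathcal N=(0,2)$ punctures in type IIB:\\ localization and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the central charge of 2d $\mathcal N=(0,2)$ SCFTs obtained from $\mathcal N=4$ SYM on a Riemann surface with toric punctures that may twist all three complex scalars. For a class containing the known orbifold and $\mathcal N=(4,4)$ punctures, localization on a Calabi--Yau four-fold gives a closed formula. It agrees with the 't Hooft anomaly of a system of intersecting D3-branes. For the elementary punctures in this class we then prove that the dual AdS$_3$ solutions exist, provided the flux through each puncture is small compared with $N$ and an explicit inequality holds. The solutions are smooth and compact, and include $\frac18$-BPS punctures with non-zero flux. They are constructed by gluing, and $c$-extremization removes the obstruction to the gluing.
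\end{abstract}

\tableofcontents

\section{Introduction}

D3-branes wrapped on a Riemann surface $\Sigma$ give two-dimensional SCFTs whose central charges can be computed on both sides of the holographic correspondence \cite{MN,BB}. With $\mathcal N=(0,2)$ supersymmetry the dual backgrounds are AdS$_3\times M_7$, where $M_7$ is a Gauntlett--Kim (GK) geometry \cite{Kim,GK}. Its central charge is determined by a topological extremal problem \cite{CGMS,GMS}, on the assumption that a solution of the supergravity equations exists.

Much less is known when $\Sigma$ has punctures. Orbifold points were studied in gauged supergravity in \cite{BBG}, and punctures with local $\mathcal N=(4,4)$ supersymmetry by anomaly inflow in \cite{BBMW}. Couzens, L\"uscher and Sparks \cite{CLS} recently treated both by equivariant localization \cite{BGS}, for $\mathcal N=(2,2)$ solutions. They also examined resolutions of $\C^3/\Z_K$ singularities, and found that the compact cycles carry no flux. Their method reduces along an untwisted circle, so it does not cover $\frac18$-BPS punctures, which have no such circle. They left open whether non-trivial punctures appear in $\mathcal N=(0,2)$ GK geometries.

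In this paper we show that they do. We have two main results.
\begin{itemize}
\item Theorem \ref{thm:c} gives the trial central charge in closed form for every toric puncture whose fan is a tree of cones. The orbifold and $\mathcal N=(4,4)$ formulae of \cite{CLS} are special cases.
\item Theorem \ref{thm:exist} proves the existence of smooth solutions with any number of elementary punctures, meaning those that add a single five-cycle, when the new fluxes are small.
\end{itemize}
For example, take the twist that treats the three scalars equally, on a surface of genus $g=4,7,10,\dots$. For any $n\geq1$ and all sufficiently large $N$, there is a smooth solution with one $\frac18$-BPS puncture carrying $n$ units of flux, and
\begin{equation}\label{intro}
c=\frac{8(g-1)^2N^3}{3\,[(g-1)N-2n]}-6n^2\,.
\end{equation}

For the first result we localize on a Calabi--Yau four-fold with boundary $M_7$. The relation between GK integrals and equivariant integrals on the four-fold is due to Martelli and Zaffaroni \cite{MZ}; see \cite{Odd} for recent work on odd-dimensional localization. For the second we adapt the blow-up construction of Arezzo and Pacard \cite{AP}, in the form given by Sz\'ekelyhidi \cite{Sz}, from the constant scalar curvature equation to the sixth-order GK equation. Outside the range of Theorem \ref{thm:exist}, our formula assumes that a solution exists, as is usual in localization.

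The paper is organized as follows. Section \ref{sec:loc} gives the localization formula and section \ref{sec:setup} reviews the solutions. In section \ref{sec:punct} we compute the central charge, give examples and compare with field theory. Section \ref{sec:exist} contains the existence proof. Two supporting calculations are in the appendices.

\section{Equivariant localization}\label{sec:loc}

Let $X$ be a compact oriented eight-dimensional orbifold with boundary $M_7$. Let $\xi$ be a vector field in a torus acting on $X$, nowhere zero on $M_7$, and let $\eta$ be an invariant one-form on $M_7$ with $\eta(\xi)=1$. For a polyform $\Phi$ closed under $\dd_\xi=\dd-2\pi\iota_\xi$, define
\begin{equation}
\langle\Phi\rangle=\sum_F\int_F\frac{\Phi}{\prod_j(\epsilon_j+c_1(N_j))}\,.
\end{equation}
The sum is over the fixed components $F$, with normal bundle $\oplus_jN_j$ and weights $\epsilon_j$. Integrals include the usual inverse orders of orbifold groups.

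If $\Phi$ has no eight-form part, the Berline--Vergne--Atiyah--Bott theorem \cite{BVAB} with boundary gives
\begin{equation}
\langle\Phi\rangle=\frac1{2\pi}\int_{M_7}\frac{\eta\wedge\Phi}{1-\dd\eta/2\pi}\,.
\end{equation}
Suppose that $\Lambda$ is an equivariant class of degree two which restricts on $M_7$ to $J/2\pi$, where $J$ is a closed basic two-form. Let $D$ be an invariant divisor, and use the same letter for its equivariant class. Then
\begin{equation}\label{locs}
\langle\Lambda\rangle=\int_{M_7}\frac{\eta\, J\,(\dd\eta)^2}{(2\pi)^4}\,,\qquad
\langle\Lambda^2\rangle=\int_{M_7}\frac{\eta\, J^2\,\dd\eta}{(2\pi)^4}\,,\qquad
\langle\Lambda D\rangle=\int_{\partial D}\frac{\eta\, J\,\dd\eta}{(2\pi)^3}\,.
\end{equation}
No circle has to be factored out of $M_7$ to use these formulae.

\section{$\mathcal N=(0,2)$ AdS$_3$ solutions in type IIB}\label{sec:setup}

\subsection{Setup}

We recall the facts we need from \cite{Kim,GK,CGMS}. The solutions have only five-form flux, and metric
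\begin{equation}
\dd s^2=\mathrm e^{2A}\big(\dd s^2_{\mathrm{AdS}_3}+\eta^2+\mathrm e^{-4A}\dd s^2_6\big)\,,\qquad \dd\eta=\tfrac12\rho\,,\qquad \mathrm e^{-4A}=\tfrac14S\,.
\end{equation}
Here $\dd s_6^2$ is a K\"ahler metric transverse to the R-symmetry vector $\xi$, with K\"ahler form $J$ and Ricci form $\rho$. The trace of $\rho$ is $S$, which is half the scalar curvature. The cone over $M_7$ is a complex four-fold with a holomorphic volume form $\Psi$ of charge 2 under $\xi$.

Write $\square=g^{j\bar k}\nabla_j\nabla_{\bar k}$, $\dd\dd^c=\ii\partial\bar\partial$ and $\dd V=J^3/6$. Given the cone and $\xi$, a transverse K\"ahler metric defines a supersymmetric solution precisely when
\begin{equation}\label{master}
\cE(J)\equiv\square S-\sigma_2=0\,,\qquad S>0\,,
\end{equation}
where $\sigma_2=\frac12(S^2-|\rho|^2)$ is the second symmetric function of the Ricci eigenvalues. In terms of forms,
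\begin{equation}\label{masterform}
\cE\,\dd V=\tfrac12\big(\dd\dd^cS\wedge J^2-\rho^2\wedge J\big)\,.
\end{equation}

\subsection{Observables}

We set $g_s=1$ and $4\pi\ell_s^4=1$. The central charge and the flux through a five-cycle $\partial D$ are then \cite{CGMS}
\begin{equation}\label{obs}
c=12\,\cS\,,\qquad \cS=\frac1{2(2\pi)^4}\int_{M_7}\eta\wedge\rho\wedge J^2\,,\qquad N_D=\frac1{(2\pi)^3}\int_{\partial D}\eta\wedge\rho\wedge J\,.
\end{equation}
Integrating \eqref{masterform} gives the constraint
\begin{equation}\label{constraint}
\int_{M_7}\eta\wedge\rho^2\wedge J=0\,.
\end{equation}
Imposing only \eqref{constraint} and fixing the fluxes turns $c$ into a function of $\xi$, the trial central charge. A solution lies at a critical point of this function.

\subsection{Five-sphere bundle over $\Sigma$}\label{sec:bulk}

Let $\Sigma$ have genus $g$. Consider the Calabi--Yau four-fold $\bigoplus_{i=1}^3\mathcal O(-p_i)\to\Sigma$, where $\sum p_i=2-2g$. The fibre coordinates $Z_i$ are rotated by vector fields $e_i$, which generate a torus $T=\mathrm U(1)^3$. We take
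\begin{equation}
\xi=\sum_i\Delta_ie_i\,,\qquad \Delta_i>0\,,\quad \sum_i\Delta_i=2\,,
\end{equation}
and abbreviate $\Pi=\Delta_1\Delta_2\Delta_3$ and $\bar p=\sum_ip_i/\Delta_i$.

Choose constant curvature metrics on $\Sigma$ and on the line bundles, with $\int_\Sigma\omega_\Sigma=2\pi$, and put $x_i=|Z_i|^2$. On the $S^5$ bundle $\Delta\cdot x=L$, the form
\begin{equation}\label{bulkJ}
J=\cA_0\,\omega_\Sigma+\dd\dd^c\sum_i|Z_i|^2
\end{equation}
is transversely K\"ahler whenever $\cA_0+p\cdot x>0$. The solutions of \cite{MN,BB}, which belong to the GK family of \cite{GKW}, are the members with
\begin{equation}\label{BBsol}
p_i=-\lambda\Delta_i(1-\Delta_i)\,,\qquad \cA_0=\lambda L\,,\qquad \lambda>0\,.
\end{equation}
They have $S=2/\sum_i\Delta_i^2x_i>0$. We call such a solution a \emph{background}, and denote its R-charges by $\Delta^0$.

The trial central charge is $-3N^2\Pi\bar p$, where $N$ is the flux through the fibre. As a quadratic function on $\sum\Delta_i=2$, its discriminant is proportional to
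\begin{equation}\label{disc}
(p_3-p_1-p_2)^2-4p_1p_2=-4\lambda^2\prod_i(1-\Delta^0_i)\,.
\end{equation}
The critical point $\Delta^0$ is therefore non-degenerate when $p_1p_2p_3\neq0$. The $\mathcal N=(2,2)$ setting of \cite{CLS} is $p_3=0$, $\Delta_3=1$, with $b_i=\Delta_i$ for $i=1,2$.

\section{Punctured Riemann surface}\label{sec:punct}

\subsection{Toric data}

Let $w$ be a coordinate on $\Sigma$ that vanishes at a marked point, and let $e_4$ rotate it. Near this point the four-fold is the toric variety of the cone $(e_1,e_2,e_3,e_4)$. A \emph{toric puncture} replaces this cone by a simplicial fan with rays $e_1,e_2,e_3$ and further rays $V=(v,l)\in\Z^3\times\Z_{>0}$. Nothing changes over $w\neq0$. The form $\Psi$ extends without zeros or poles when the four components of each $V$ add up to 1, and we impose this.

We call the puncture a \emph{tree} if its fan is built as follows. Start from a root cone $(e_1,e_2,e_3,V_0)$, with $V_0=(-\alpha_1,-\alpha_2,-\alpha_3,K)$. Then add cones one at a time, each attached along a three-dimensional face and bringing one new ray. Each attaching face is a compact curve $C_e$, whose class is the product of the three divisors of that face.

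With any number of such punctures, $X$ is a neighbourhood of the nodal curve $\Sigma\cup\bigcup_eC_e$, and $M_7=\partial X$. The root cones shift the twisting to $p_i^{\rm tot}=p_i-\sum_I\alpha_i^I/K^I$, where $I$ labels the punctures.

\subsection{Central charge}

For a non-root cone $a$, let $d_a$ be the absolute value of its determinant. Expand $\xi=\sum_{j=1}^4\epsilon_j^aV_j^a$ in its rays. Given multiplicities $m_e$ on the compact curves, let $m_j^a$ be the multiplicity on the face opposite $V_j^a$, or zero if that face is not a compact curve. Similarly let $m_i^I$ be the multiplicity on the face opposite $e_i$ in the $I$th root cone.

\begin{theorem}\label{thm:c}
Suppose all punctures are trees, the basic class of $J$ is a combination of invariant divisors, and \eqref{constraint} holds. There is a unique class $\beta=N[\Sigma]+\sum_em_e[C_e]$ with $N_D=\beta\cdot D$ for all invariant divisors $D$. The trial central charge is $c=3\langle\beta^2\rangle$, that is
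\begin{equation}\label{tree}
c=-3N^2\Pi\sum_i\frac{p_i^{\rm tot}}{\Delta_i}+6N\Pi\sum_{I,i}\frac{m_i^I}{K^I\Delta_i}
+3\sum_a\frac{\epsilon_1^a\epsilon_2^a\epsilon_3^a\epsilon_4^a}{d_a}\bigg(\sum_{j=1}^4\frac{m_j^a}{\epsilon_j^a}\bigg)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Extend $J/2\pi$ to a class $\Lambda$ on $X$. By \eqref{locs}, equations \eqref{obs} and \eqref{constraint} become
\begin{equation}
c=12\langle\Lambda^2\rangle\,,\qquad N_D=2\langle\Lambda D\rangle\,,\qquad\langle\Lambda\rangle=0\,.
\end{equation}
The last equation says that $D\mapsto N_D$ vanishes on equivariant constants. It therefore defines an element $\beta$ of $H_2(X,\mathbb R)$, which has basis $[\Sigma],[C_e]$. Regard $\beta$ as a compactly supported equivariant class of degree six. Then $\langle\beta\rangle=0$ and $\langle\beta D\rangle=N_D$. Hence $2\Lambda-\beta$ pairs to zero with constants and with all divisors.

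For generic $\Delta$ the fixed set consists of $\Sigma$ and one point for each non-root cone. Constants and divisors restrict \emph{onto} its even cohomology. Indeed, the constant and the degree on $\Sigma$ can be chosen freely. The values of a divisor class at the two ends of $C_e$ differ by its degree on $C_e$ times a non-zero weight. These degrees are also free, and the curves form trees, so the value at every isolated point can be prescribed.

The pairing $\langle\,\cdot\,\rangle$ is non-degenerate on the cohomology of the fixed set. Thus $2\Lambda=\beta$ on that set, and $c=3\langle\beta^2\rangle$.

At the point $a$, the class $\beta$ equals $\epsilon^a_1\epsilon^a_2\epsilon^a_3\epsilon^a_4\sum_jm_j^a/\epsilon_j^a$. This gives the last term of \eqref{tree}. On $\Sigma$, it equals $N$ times the equivariant Euler class of the normal bundle, plus $\sum_{I,i}m_i^I\Pi/(K^I\Delta_i)$ times the class of a smooth point. This gives the first two terms. Non-generic $\Delta$ follows by continuity.
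\end{proof}

Since $\beta^2$ is compactly supported and has degree twelve, \eqref{tree} is a quadratic polynomial in $\Delta$. Each puncture adds a local term $\delta c$ to $-3N^2\Pi\bar p$. Our sign for $\delta c$ is opposite to that of \cite{CLS}.

\subsection{Examples}\label{sec:examples}

\paragraph{Orbifold punctures.} With only the root cone, $\delta c=3N^2\Pi\sum_i\alpha_i/(K\Delta_i)$. For $\alpha_3=0$ and $\Delta_3=1$ this is the result of \cite{CLS}.

\paragraph{$\mathcal N=(4,4)$ punctures.} Take $V_a=(1-l_a,0,0,l_a)$ with $l_1>\dots>l_d>l_{d+1}=0$, and put $k_a=l_a-l_{a+1}$. The cones are $(V_a,V_{a+1},e_2,e_3)$, the last being the root. The curves $C_a=(V_a,e_2,e_3)$, $2\le a\le d$, form a chain ending on $C_{d+1}=\Sigma$. For these values of $a$,
\[
\langle C_aC_{a+1}\rangle=\frac{\Delta_2\Delta_3}{k_a}\,,\qquad \langle C_a^2\rangle=-\Delta_2\Delta_3\Big(\frac1{k_a}+\frac1{k_{a-1}}\Big)\,.
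\]
Set $m_1=0$, $m_{d+1}=N$ and $n_a=(m_{a+1}-m_a)/k_a$. Then $N=\sum_ak_an_a$ and
\begin{equation}
\delta c=3\Delta_2\Delta_3\Big(N^2-\sum_ak_an_a^2\Big)\,.
\end{equation}
At $\Delta_3=1$ this is the Young diagram formula of \cite{BBMW,CLS}.

\paragraph{Elementary punctures.} Take $V_0=e_4$ and add one cone $(V,e_2,e_3,e_4)$, where
\begin{equation}\label{elem}
V=(-k,a_2,a_3,l)\,,\qquad k,l\geq1\,,\qquad a_2+a_3+l=k+1\,.
\end{equation}
We use the same name after permuting $e_1,e_2,e_3$. On $M_7$ this is a surgery along the closed orbit $\{w=Z_2=Z_3=0\}$ of $\xi$. It replaces $S^1\times B^6$ by a disc bundle over a lens space $S^5/\Z_k$. The result is smooth if $k$ is coprime to each of $a_2,a_3,l$.

Transverse to the orbit we have holomorphic coordinates $z_1=w$ and $z_j=Z_jZ_1^{-\Delta_j/\Delta_1}$ for $j=2,3$. The vector $V$ rotates them with weights
\begin{equation}\label{weights}
(\nu_1,\nu_2,\nu_3)=\Big(l,\ a_2+k\frac{\Delta_2}{\Delta_1},\ a_3+k\frac{\Delta_3}{\Delta_1}\Big)\,,
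\end{equation}
which we require to be positive. The surgery is thus a weighted blow-up of the transverse geometry. If $n$ is the flux through the lens space, then $m=kn$, and \eqref{tree} gives
\begin{equation}\label{deltac}
\delta c=6kNn\,\Delta_2\Delta_3-\frac{3l}{k}\,n^2\,(a_2\Delta_1+k\Delta_2)(a_3\Delta_1+k\Delta_3)\,.
\end{equation}

For $V=(-1,0,0,2)$ this is the $\mathcal N=(4,4)$ puncture with partition $(n,N-n)$. For $V=(-1,1,0,1)$ the local geometry is $\C$ times the resolved conifold. When $a_2a_3\neq0$ all three line bundles are twisted, and the puncture is $\frac18$-BPS.

A smooth example of the last kind is $V=(-2,1,1,1)$. Add one such puncture to the twist $p_i=\frac23(1-g)$, and set $\Delta_2=\Delta_3=\Delta$. Then
\begin{equation}
c=2(g-1)N^2(4\Delta-3\Delta^2)+12Nn\Delta^2-6n^2\,,
\end{equation}
whose extremum is \eqref{intro}.

\subsection{Field theory}

Theorem \ref{thm:c} suggests that the dual theory is that of $N$ D3-branes on $\Sigma$ together with $m_e$ D3-branes on each $C_e$. We test this by computing $3\,\mathrm{Tr}\,\gamma^3R^2$, first for smooth $X$.

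A stack of $m$ branes on a curve $C$ carries $\mathrm U(m)$ $\mathcal N=4$ SYM. Its anomaly polynomial is $\frac12m^2t_1t_2t_3$, where $t_i$ are the Chern roots of the normal bundle. Integrating equivariantly over $C$, as in \cite{BB,HHTZ}, contributes $3m^2\int_Ct_1t_2t_3=3m^2\langle C^2\rangle$.

Now let two stacks $m,m'$ meet at a point, with tangent weights $\epsilon_1,\epsilon_2$ and common normal weights $\epsilon_3,\epsilon_4$, so that $\sum\epsilon_j=2$. The intersection supports a bifundamental $(4,4)$ hypermultiplet \cite{CEGK}, whose scalars have R-charge $\frac12(\epsilon_1+\epsilon_2)$. It has $2mm'$ right-moving fermions of charge $-\frac12(\epsilon_3+\epsilon_4)$, and $2mm'$ left-moving fermions of charge $\pm\frac12(\epsilon_3-\epsilon_4)$. Its contribution is therefore
\begin{equation}
\tfrac32mm'\big[(\epsilon_3+\epsilon_4)^2-(\epsilon_3-\epsilon_4)^2\big]=6mm'\epsilon_3\epsilon_4=6mm'\langle CC'\rangle\,.
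\end{equation}

The total is $3\langle\beta^2\rangle$, in agreement with gravity for all $\Delta$. For an elementary puncture with $k>1$, the curve $C$ has an orbifold point away from $\Sigma$. The usual prescription for spindles \cite{Spindle} then reproduces \eqref{deltac} in the same way. For $V=(-1,0,0,2)$ the fields at the puncture form the $T^*\mathrm{Gr}(n,N)$ gauge theory of a Gukov--Witten defect \cite{GW}.

\section{Existence of the solutions}\label{sec:exist}

Write $\mathsf e_r$ for the elementary symmetric functions of the weights \eqref{weights}. Put $\kappa=\mathsf e_1-1$, which equals $2k/\Delta_1>0$. We call an elementary puncture \emph{admissible} if it is smooth, its weights are positive, and
\begin{equation}\label{adm}
\kappa^2<4\mathsf e_2+8\sqrt{\mathsf e_3}\,.
\end{equation}

\begin{theorem}\label{thm:exist}
Fix a background \eqref{BBsol} with $g\geq1$. Choose finitely many elementary punctures on distinct orbits, admissible at $\Delta^0$, and fix positive integers $n_I$. Suppose that the trial central charge
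\[
c(\Delta)=-3N^2\Pi\bar p+\sum_I\delta c_I\,,
\]
with $\delta c_I$ given by \eqref{deltac}, has a critical point $\Delta=\Delta^0+O(1/N)$ for large $N$. This is automatic if $p_1p_2p_3\neq0$.

Then, for all sufficiently large integers $N$, the punctured manifold $M_7$ carries a smooth $T$-invariant solution of \eqref{master}. It has R-charges $\Delta$, fluxes $N$ and $n_I$, and central charge $c(\Delta)$.
\end{theorem}

The automatic case follows from \eqref{disc}, since $\delta c_I/N^2=O(1/N)$. By Mayer--Vietoris, $H_5(M_7,\Z)$ is generated by the fibre and the lens spaces, so all fluxes are integers. Multiplying them by a large common integer rescales $J$ and makes the curvature small in string units.

Throughout this section functions and forms are $T$-invariant and basic, and $\int f\,\dd V$ means $\int\eta\wedge f\,\dd V$. Integration by parts works as on a K\"ahler manifold, since basic seven-forms vanish.

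\subsection{The local model}

Define polynomials in $u\geq0$ by
\begin{equation}
H_j=u+\frac1{\nu_j}\,,\qquad H=H_1H_2H_3\,,\qquad Q=\frac{(1+\kappa u/2)^2}{\mathsf e_3}\,,\qquad P=H-Q\,.
\end{equation}
Then $\mathsf e_3P=u\,[1+(\mathsf e_2-\kappa^2/4)u+\mathsf e_3u^2]$. Condition \eqref{adm} says exactly that $P>0$ for all $u>0$.

On the region $y_j\geq0$, $\nu\cdot y\geq1$, define $u(y)\geq0$ by $\sum_jy_j/H_j=1$, and set
\begin{equation}\label{model}
|z_j|^2=y_j\exp\Big(-\int_u^\infty\frac{Q}{PH_j}\,\dd u\Big)\,,\qquad U_{\rm loc}=\sum_jy_j+\int^u\frac QP\,\dd u\,.
\end{equation}

\begin{lemma}\label{lem:model}
The form $\dd\dd^cU_{\rm loc}$ on $\C^3\setminus\{0\}$ extends to a smooth transverse K\"ahler form on the weighted blow-up, with moment maps $y_j$. It satisfies $\cE=0$, and $S$ is positive and comparable to $(1+|z|)^{-4}$. For large $|z|$,
\begin{equation}\label{asym}
U_{\rm loc}=|z|^2+\gamma\log|z|^2+O(|z|^{-2})\,,\qquad \gamma=\frac{\kappa^2}{4\mathsf e_3}\,,
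\end{equation}
up to a constant, and this expansion may be differentiated.
\end{lemma}

The proof is in appendix \ref{app:model}. Locally these metrics belong to the known STU family \cite{GKW}, which is also used to describe monodromy defects \cite{Arav}. For $\nu_j=1$ the potential is $|z|^2+\log|z|^2$, and the solution is locally AdS$_5\times S^5$. This fits the picture of the puncture as the backreaction of a stack of D3-branes wrapping the closed orbit.

\subsection{The approximate solution}

Put $\varepsilon^2=1/N$ and divide the K\"ahler form by $N$. Take the form $J$ in \eqref{bulkJ}, with $(\Delta,L,\cA_0)$ within $O(\varepsilon^2)$ of the background values. Then $\cE(J)=O(\varepsilon^2)$ in every $C^k$ norm. For each puncture choose a size $s$ comparable to $\varepsilon^2$. We fix these parameters in the next subsection.

Near the orbit, $T$-invariance makes the metric diagonal at $z=0$. After rescaling the $z_j$ by constants, $J$ therefore has a potential $|z|^2+U_3$ with $U_3=O(|z|^3)$. Let $U_s(z)=s\,U_{\rm loc}(z/\sqrt s)$, and define $\hat J$ by replacing the potential with
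\begin{equation}
|z|^2+\chi_{\rm in}U_3+\chi_{\rm out}\,(U_s-|z|^2)\,.
\end{equation}
The radial cutoff $\chi_{\rm in}$ is 0 for $|z|\leq\varepsilon$ and 1 for $|z|\geq2\varepsilon$. The cutoff $\chi_{\rm out}$ is 1 for $|z|\leq r_0/2$ and 0 for $|z|\geq r_0$, where $r_0$ is small and fixed. The additive constant in \eqref{asym} is chosen so that $U_s-|z|^2$ equals $s\gamma\log|z|^2+O(s^2|z|^{-2})$.

Let $r$ be a weight function equal to $(|z|^2+\varepsilon^2)^{1/2}$ near each puncture and comparable to 1 elsewhere.

For $2\varepsilon\leq|z|\leq r_0/2$, rescale a ball of radius comparable to $r$ to unit size. In every $C^k$ norm, $U_3$ perturbs the flat metric by $O(r)$, and $U_s-|z|^2$ perturbs it by $O(\varepsilon^2r^{-2})$. The first perturbation alone gives $J$, and the second alone gives the exact local model. The remaining error is bounded by their product. Since $\cE$ and $S$ scale as $r^{-4}$ and $r^{-2}$,
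\begin{equation}\label{errors}
\cE(\hat J)=O(\varepsilon^2r^{-5})\,,\qquad S(\hat J)=S(J)+S(\dd\dd^cU_s)+O(\varepsilon^2r^{-3})\,,
\end{equation}
with corresponding bounds on derivatives.

The same bounds hold in the other regions. For $|z|\leq2\varepsilon$, $\hat J$ is a relative $O(\varepsilon)$ perturbation of the local model. For $|z|\geq r_0/2$, we have $\hat J=J+O(\varepsilon^2)$. In particular $\hat J$ is K\"ahler for small $\varepsilon$, and
\begin{equation}\label{Spos}
S(\hat J)\geq C^{-1}(1+\varepsilon^2r^{-4})\,.
\end{equation}
Here and below $C$ denotes constants independent of $\varepsilon$.

\subsection{Fixing the parameters}

Let $x_i$ be the moment maps of $e_i$, normalized to vanish on $Z_i=0$. They satisfy $\Delta\cdot x=L$. The symplectic reduction at $x$ is a copy of $\Sigma$, with area $2\pi\cA(x)$ depending only on the equivariant K\"ahler class.

Without punctures $\cA=\cA_0+p\cdot x$. In the local model $y_2=x_2$ and $y_3=x_3$, and the condition $\nu\cdot y\geq s$ removes a length $(s-\nu_2x_2-\nu_3x_3)_+/l$ from the range of $y_1$. Writing $V_I=(v_I,l_I)$, we obtain
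\begin{equation}
\cA(x)=\cA_0+p\cdot x-\sum_I\frac{(\tau_I-v_I\cdot x)_+}{l_I}\,,\qquad \tau=s-\frac{kL}{\Delta_1}\,.
\end{equation}
As before, formulae for a single puncture are written for the type \eqref{elem}.

For any metric in the class of $\hat J$, the volume and first moments are
\begin{equation}
(\cV,\,\mathcal M_i)\equiv\frac1{(2\pi)^4}\int(1,\,x_i)\,\dd V=\int_{x\geq0}(1,\,x_i)\,\cA(x)\,\delta(\Delta\cdot x-L)\,\dd^3x\,.
\end{equation}
We regard these as functions of $(\Delta,L,\cA_0,\tau_I)$. They obey $\partial_{\Delta_i}\cV=-\partial_L\mathcal M_i$.

Adding $t\rho=2t\,\dd\eta$ to the K\"ahler form adds $t\mu_i$ to $x_i$, where $\mu_i=2\eta(e_i)$. This change is $T$-equivariantly exact, so it leaves the function $\cA$ unchanged. Its only effect is $L\to L+2t$. Thus
\begin{equation}\label{Sexp}
\cS=2\partial_L\cV=\frac{2\cA_0L+\bar pL^2}{\Pi}-\frac12\sum_Ib_Is_I^2\,,\qquad b=\frac{2k}{\Delta_1^2\nu_1\nu_2\nu_3}\,.
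\end{equation}

The constraint \eqref{constraint} is $\partial_L\cS=0$. Varying $\cA_0$ or $-\tau_I$ moves the class along the dual of the fibre or of the $I$th lens space, so the fluxes are $\partial_{\cA_0}\cS$ and $-\partial_{\tau_I}\cS$. Before dividing by $N$, these conditions give
\begin{equation}\label{params}
L=\frac{\Pi N}{2}\,,\qquad s_I=\frac{n_I}{b_I}\,,\qquad \cA_0=-L\bar p+\frac\Pi4\sum_I\kappa_In_I\,.
\end{equation}
Substituting in $c=12\cS$ reproduces \eqref{deltac}, which checks that formula independently.

We choose the parameters \eqref{params}, with $\Delta$ the critical point in the theorem. After dividing by $N$ they have the sizes assumed above.

\begin{lemma}\label{lem:futaki}
With this choice, every $T$-invariant transverse K\"ahler form in the class of $\hat J$ satisfies $\int x_i\,\cE\,\dd V=0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Since $\Psi$ has unit charge under $e_i$, we have $\square x_i=1-\mu_i$. Integrating \eqref{masterform} by parts,
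\begin{equation}
\int x_i\,\cE\,\dd V=\int S\,\dd V-\frac12\int\eta\wedge\big(\mu_i\,\rho\wedge J^2+x_i\,\rho^2\wedge J\big)\,.
\end{equation}
The last integral is the second derivative of $(2\pi)^4\mathcal M_i$ along $J+t\rho$. That derivative is $4\partial_L^2\mathcal M_i=-2\partial_{\Delta_i}\cS$. Hence
\begin{equation}\label{futaki}
\int x_i\,\cE\,\dd V=(2\pi)^4\,(\cS+\partial_{\Delta_i}\cS)\,.
\end{equation}

Now $\cS$ is a non-degenerate quadratic form in $(L,\cA_0,\tau_I)$, and $c(\Delta)/12$ is its Legendre transform. The $\Delta$-derivatives of the two therefore agree up to sign. At a critical point of $c$ on $\sum\Delta_i=2$, the three derivatives $\partial_{\Delta_i}\cS$ are consequently equal.

Finally, $\cS$ is homogeneous of degree $-2$ in $(\Delta,L)$, and $\partial_L\cS=0$. Euler's relation shows that the common value of the derivatives is $-\cS$, so \eqref{futaki} vanishes.
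\end{proof}

\subsection{The linear problem}

Consider
\begin{equation}
\mathcal F(\varphi)=\cE(\hat J+\dd\dd^c\varphi)\,\frac{(\hat J+\dd\dd^c\varphi)^3}{\hat J^3}\,.
\end{equation}
Its linearization $\cL$ at $\varphi=0$ is formally self-adjoint, with leading term $-\square^3$. In appendix \ref{app:lin} we show that on a solution of $\cE=0$,
\begin{equation}\label{bochner}
\int\varphi\,\cL\varphi\,\dd V=\int\big(|\nabla^j\varphi_{jk}|^2+S\,|\varphi_{jk}|^2\big)\,\dd V\,,
\end{equation}
where $\varphi_{jk}=\nabla_j\nabla_k\varphi$ has two holomorphic indices. We deduce there the following statement.

\begin{lemma}\label{lem:ker}
On the background, the kernel of $\cL$ is spanned by $x_1,x_2,x_3$. On the local model, any solution of $\cL\varphi=0$ with $|\nabla\varphi|\leq C(1+|z|)^{-1/2}$ is constant.
\end{lemma}

Around each point $q$ take a transverse ball $B_q$ of radius a small fixed multiple of $r(q)$, rescaled to unit size. These balls have uniformly bounded geometry. Define
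\begin{equation}
\|\varphi\|=\sup_q\,r(q)^{-1/2}\|\varphi-\varphi(q)\|_{C^{6,1/2}(B_q)}\,,\qquad
\|f\|'=\sup_q\,r(q)^{11/2}\|f\|_{C^{0,1/2}(B_q)}\,.
\end{equation}

Let $x_i^0$ be the background moment maps, and let $\chi_0\geq0$ be a fixed non-zero cutoff supported away from the punctures. Let $\mathcal H$ be the three-dimensional span of the functions $\chi_0x_i^0$. We restrict $\varphi$ to be orthogonal to $\mathcal H$ in the background measure. This includes $\int\chi_0\varphi\,\dd V=0$, so $\|\varphi\|$ is a norm.

\begin{lemma}\label{lem:inv}
For small $\varepsilon$ the map $(\varphi,h)\mapsto\cL\varphi-h$, with $h\in\mathcal H$, is invertible. Moreover $\|\varphi\|+\|h\|'\leq C\|\cL\varphi-h\|'$.
\end{lemma}

\begin{proof}
Adding $(-\xi^2)^3$ to $\cL$ makes it elliptic on $M_7$ without changing its action on invariant functions. By self-adjointness it has index zero on these. We have added three conditions and three unknowns, so it suffices to prove the estimate.

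If the estimate fails, there is a sequence with $\varepsilon\to0$, $\|\varphi\|+\|h\|'=1$ and $\|\cL\varphi-h\|'\to0$. A subsequence converges away from the orbits to a solution of $\cL\varphi_\infty=h_\infty$ on the background.

Near each orbit, $\varphi_\infty$ differs from a constant by $O(|z|^{1/2})$. Cutting off at radius $R$ in the weak equation costs $O(R^{1/2}R^{-6}R^6)$, which tends to zero. So the equation holds across the orbit, and $\varphi_\infty$ is smooth. Pairing with the $x_i^0$ gives $h_\infty=0$. Lemma \ref{lem:ker} and orthogonality to $\mathcal H$ then give $\varphi_\infty=0$.

Schauder estimates on the balls $B_q$ give
\[
\|\varphi\|\leq C\big(\|\cL\varphi\|'+\sup r^{1/2}|\nabla\varphi|\big)\,.
\]
Hence $r^{1/2}|\nabla\varphi|$ stays bounded below at some sequence of points $q$. Since $\varphi_\infty=0$, we must have $r(q)\to0$. Rescale lengths by $r(q)^{-1}$ and pass to a limit of $r(q)^{-1/2}(\varphi-\varphi(q))$. The limit is non-constant, and there are two cases.

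If $r(q)/\varepsilon$ stays bounded, the limit solves $\cL\varphi=0$ on the local model. This contradicts Lemma \ref{lem:ker}.

Otherwise the limit solves $\square^3\varphi=0$ on flat $\C^3\setminus\{0\}$, with $|\nabla\varphi|\leq C|z|^{-1/2}$. The singularity at the origin is removable, as above. An entire polyharmonic function of sublinear growth is constant, which is again a contradiction.
\end{proof}

\subsection{Completing the proof}

We first solve $\mathcal F(\varphi)=h$ with $h\in\mathcal H$. By \eqref{errors}, $\|\mathcal F(0)\|'\leq C\varepsilon^2$.

The relative change in the metric caused by $\varphi$ is at most $Cr^{-3/2}\|\varphi\|\leq C\varepsilon^{-3/2}\|\varphi\|$. While this is small, the remainder $\mathcal R(\varphi)=\mathcal F(\varphi)-\mathcal F(0)-\cL\varphi$ satisfies
\begin{equation}
\|\mathcal R(\varphi_1)-\mathcal R(\varphi_2)\|'\leq C\varepsilon^{-3/2}\big(\|\varphi_1\|+\|\varphi_2\|\big)\|\varphi_1-\varphi_2\|\,.
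\end{equation}
On a ball of radius $C\varepsilon^2$ the Lipschitz constant is $O(\varepsilon^{1/2})$. Lemma \ref{lem:inv} and the contraction principle give a solution with $\|\varphi\|\leq C\varepsilon^2$. The form $J'=\hat J+\dd\dd^c\varphi$ is K\"ahler, and it is smooth by elliptic regularity.

Next we show that $h=0$. Lemma \ref{lem:futaki}, applied to $J'$, gives $\int\eta\wedge x_i'\,h\,\hat J^3=0$, where $x_i'$ are the moment maps of $J'$. On the support of $h$ these moment maps and the measure converge to their background values. The matrix $\int\chi_0x_i^0x_j^0\,\dd V$ is positive definite, so $h=0$ for small $\varepsilon$. Thus $\cE(J')=0$.

Finally, $|S(J')-S(\hat J)|\leq C\varepsilon^2r^{-7/2}$. Dividing by \eqref{Spos} gives at most
\[
C\min\big(r^{1/2},\,\varepsilon^2r^{-7/2}\big)\leq C\varepsilon^{1/4}\,,
\]
so $S(J')>0$. The fluxes and the central charge depend only on the class, which was fixed in \eqref{params}. This proves Theorem \ref{thm:exist}.\hfill$\square$

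\subsection{Applications}

For $V=(-2,1,1,1)$ and $\Delta^0_i=\frac23$, the weights are $(1,3,3)$ and \eqref{adm} reads $36<84$. The solutions with central charge \eqref{intro} therefore exist. So do solutions with any number of these $\frac18$-BPS punctures, at arbitrary distinct points of $\Sigma$.

The theorem also applies to the $\mathcal N=(2,2)$ background $p=(1-g,1-g,0)$, with $g\geq2$ and $\Delta^0=(\frac12,\frac12,1)$. Add punctures in pairs related by $e_1\leftrightarrow e_2$, with equal flux $n$ within each pair. Each pair may be of type $(-1,0,0,2)$ or $(-1,1,0,1)$. In both cases the weights are a permutation of $(1,2,2)$, which is admissible, and
\begin{equation}
c(\Delta)=\Big[3(g-1)N^2+6\sum_{\rm pairs}n(N-n)\Big]\Delta_3(2-\Delta_3)\,.
\end{equation}
So $\Delta^0$ remains critical, and the solutions exist for large $N$.

The first type is the two-block case of the paired $\mathcal N=(4,4)$ punctures proposed in \cite{CLS}. The second also leaves $e_3$ untwisted and carries flux. It is not a resolution of $\C^3/\Z_K$, so it lies outside the class examined there.

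Our argument establishes $\mathcal N=(0,2)$ supersymmetry for these solutions, and we have not proved an enhancement to $\mathcal N=(2,2)$. Existence for $n_I$ comparable to $N$, and for trees with more than one curve, is also not settled here.

\appendix

\section{Properties of the local model}\label{app:model}

We prove Lemma \ref{lem:model}. Let $t_j=\log|z_j|^2$ and $W=H\sum_jy_j/H_j^2>0$. From \eqref{model} we find $\partial U_{\rm loc}/\partial t_j=y_j$ and $\partial u/\partial y_j=H/(WH_j)$. The Hessian $G_{jk}=\partial t_j/\partial y_k$ and its inverse are
\begin{equation}\label{Hess}
G_{jk}=\frac{\delta_{jk}}{y_j}+\frac{QH}{PWH_jH_k}\,,\qquad G^{jk}=y_j\delta_{jk}-\frac QW\frac{y_jy_k}{H_jH_k}\,,\qquad \det G=\frac{H}{Py_1y_2y_3}\,.
\end{equation}

\paragraph{Regularity.} The matrix $G_{jk}$ is positive because $P>0$. The function $\ell=\nu\cdot y-1$ equals $u\sum_j\nu_jy_j/H_j$, and $Q/P=1/u+\text{smooth}$. Hence $G_{jk}-\delta_{jk}/y_j-\nu_j\nu_k/\ell$ is smooth up to the boundary, and $\ell\,y_1y_2y_3\det G$ is smooth and positive. These are the standard conditions \cite{Abreu} for smooth extension across the facets, where the circles generated by $e_4,e_2,e_3$ and $V$ collapse.

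\paragraph{Asymptotics.} At large $u$ we have $Q/P=\gamma/u+O(u^{-2})$, and so $y_j=|z_j|^2(1+\gamma/u+O(u^{-2}))$. By the implicit function theorem, $u/|z|^2$ is a smooth function of $|z|^{-2}$ and $|z_j|^2/|z|^2$, equal to 1 at infinity. Integrating $\partial U_{\rm loc}/\partial t_j=y_j$ gives \eqref{asym}.

\paragraph{Curvature.} We may take the $\nu_j$ distinct, since the general case follows by continuity. Use orthotoric coordinates \cite{ACG}, namely the roots $u,u_1,u_2$ of the cubic $H(\zeta)\big(1-\sum_jy_j/H_j(\zeta)\big)$. Then
\begin{equation}
W=(u-u_1)(u-u_2)\,,\qquad y_j\propto H_j(u)H_j(u_1)H_j(u_2)\,.
\end{equation}
It follows that $\partial_u=\sum_j(y_j/H_j)\partial_{y_j}$ and $\dd^3y\propto W(u_1-u_2)\,\dd u\,\dd u_1\dd u_2$. By \eqref{Hess}, on functions of $y$,
\begin{equation}
\square=\square_0-W^{-1}\partial_u\,Q\,\partial_u\,,\qquad \square_0=\sum_j\partial_{y_j}y_j\partial_{y_j}\,.
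\end{equation}

The Ricci potential $\log(\det G\prod_j|z_j|^2)$ depends only on $u$, and has derivative $Q'/P$. Its $t_j$-derivatives are therefore the components of the vector field $(Q'/W)\partial_u$ on $y$-space. The Ricci endomorphism is the Jacobian of this vector field.

Put $q_b=1/(u-u_b)$ for $b=1,2$. Using $\partial_u^2y=0$ and $\partial_u\partial_{u_b}y=q_b(\partial_{u_b}y-\partial_uy)$, the eigenvalues are $Q'q_1/W$, $Q'q_2/W$ and $\partial_u(Q'/W)$. Hence
\begin{equation}\label{Sloc}
S=\frac{Q''}{W}=\frac{2\gamma}{W}\,,\qquad W^2\sigma_2=Q'Q''(q_1+q_2)-Q'^2(q_1^2+q_1q_2+q_2^2)\,.
\end{equation}
In particular $S>0$, and $S\sim2\gamma|z|^{-4}$ at infinity.

To compute $\square S$, let $\theta(\zeta)=\sum_jy_j/H_j(\zeta)$. For any function $f$,
\[
\square_0\big[f(\theta)/H(\zeta)\big]=-\partial_\zeta\big[f'(\theta)/H(\zeta)\big]\,.
\]
Since $1/W=\int\delta(1-\theta)\,\dd\zeta/H(\zeta)$, with the integral taken near $\zeta=u$, we get $\square_0(1/W)=0$. Therefore
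\begin{equation}
W^2\,\square S=Q'Q''(q_1+q_2)-2QQ''(q_1^2+q_1q_2+q_2^2)\,.
\end{equation}
Comparing with \eqref{Sloc}, the equation $\cE=0$ reduces to $Q'^2=2QQ''$. This holds because $Q$ is the square of a linear function.

\section{The linearized equation}\label{app:lin}

\subsection{The integral identity}

Let $\Theta=\dd\dd^c\varphi$ and $f=\square\varphi$. The variations of the curvature are $\delta\rho=-\dd\dd^cf$ and $\delta S=-\square f-(\rho,\Theta)$. From \eqref{masterform},
\begin{equation}\label{Lform}
\cL\varphi\,\dd V=\tfrac12\dd\dd^c\delta S\wedge J^2+\dd\dd^cS\wedge\Theta\wedge J+\dd\dd^cf\wedge\rho\wedge J-\tfrac12\Theta\wedge\rho^2\,.
\end{equation}
For $(1,1)$-forms we have $\Theta\wedge\Theta'\wedge J=(\mathrm{tr}\,\Theta\,\mathrm{tr}\,\Theta'-(\Theta,\Theta'))\,\dd V$. Pairing \eqref{Lform} with a second function $\varphi'$ then gives
\begin{equation}
\int\big[-f'\square f-f'(\rho,\Theta)-f(\rho,\Theta')+S\big(2ff'-(\Theta,\Theta')\big)\big]\dd V-\frac12\int\eta\wedge\varphi'\,\Theta\wedge\rho^2\,.
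\end{equation}
This is symmetric in $\varphi$ and $\varphi'$, so $\cL$ is formally self-adjoint.

Set $\varphi'=\varphi$, integrate the last term by parts and diagonalize $\rho$. The result is
\begin{equation}\label{quad}
\int\Big[|\partial f|^2-2f(\rho,\Theta)+|\rho\cdot\partial\varphi|^2+S\big(2f^2-|\Theta|^2-\rho(\partial\varphi,\partial\varphi)\big)+\sigma_2|\partial\varphi|^2\Big]\dd V\,.
\end{equation}

Use $\nabla^j\varphi_{jk}=f_k+\rho_k{}^l\varphi_l$ and the contracted Bianchi identity. The first three terms of \eqref{quad} then integrate to
\begin{equation}
\int\big[|\nabla^j\varphi_{jk}|^2+2f\,\mathrm{Re}(\partial S,\partial\varphi)\big]\dd V=\int\big[|\nabla^j\varphi_{jk}|^2-2S\big(f^2+\mathrm{Re}(\partial f,\partial\varphi)\big)\big]\dd V\,.
\end{equation}
On a solution $\sigma_2=\square S$. By the Bochner formula, the last term of \eqref{quad} integrates to
\begin{equation}
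\int S\,\square|\partial\varphi|^2\,\dd V=\int S\big[|\varphi_{jk}|^2+|\Theta|^2+2\,\mathrm{Re}(\partial f,\partial\varphi)+\rho(\partial\varphi,\partial\varphi)\big]\dd V\,.
\end{equation}
Adding the three contributions proves \eqref{bochner}.

\subsection{The kernel}

We prove Lemma \ref{lem:ker}. On the background $S>0$. By \eqref{bochner} and self-adjointness, $\cL\varphi=0$ if and only if $\nabla^{1,0}\varphi$ is holomorphic. This holds for the $x_i$.

Conversely, suppose $\nabla^{1,0}\varphi$ is holomorphic. The fibres are compact, so it projects to a holomorphic vector field on $\Sigma$. The projection has a zero because $\varphi$ has a critical point, so it vanishes for $g\geq1$. A $T$-invariant holomorphic vector field tangent to the fibres is a combination of the complexified $e_i$. Its coefficients are holomorphic on $\Sigma$, and hence constant. Thus $\varphi$ lies in the span of the $x_i$, which includes the constants.

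On the local model, interior estimates give $|\nabla^k\varphi|=O(|z|^{1/2-k})$ for $k\geq1$. The metric is flat up to $O(|z|^{-2})$. So for large $|z|$ the flat Laplacian satisfies $\square_0^3\varphi=O(|z|^{-15/2})$, which is integrable on $\C^3$.

Extend $\varphi$ smoothly from large $|z|$ to all of $\C^3$. Subtract the convolution of $\square_0^3\varphi$ with the fundamental solution, a multiple of $\log|z|$. The difference is polyharmonic with sublinear growth, and hence constant. It follows that
\begin{equation}
\varphi=c_0+c_1\log|z|+O(|z|^{-1/2})\,,
\end{equation}
with corresponding bounds on derivatives.

The right-hand side of \eqref{Lform} is exact. Integrate it over $|z|\leq R$ and let $R\to\infty$. Only the flux of $\dd^c\delta S\wedge J^2$ survives, and it is a non-zero multiple of $c_1$. Since $\cL\varphi=0$, we conclude that $c_1=0$.

For $\varphi-c_0$, the boundary terms in the derivation of \eqref{bochner} are now $O(R^{-1})$. Therefore $\varphi_{jk}=0$, and $\nabla^{1,0}\varphi$ is a holomorphic vector field on $\C^3\setminus\{0\}$ that decays at infinity. It vanishes by the theorems of Hartogs and Liouville, so $\varphi$ is constant.

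\end{document}
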